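\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mn}{\mathbb{M}_n}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

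\title{Matrix Points on Varieties via Canonical Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_n(X)$ be the space of commuting $n$-by-$n$ matrix points of a
quasi-projective scheme $X$, and let $S_n(X)$ be its semi-simple counterpart.
Asvin G, Huang, Jiang and Wei proved that $\sigma\colon S_n(X)\to C_n(X)$ is an
isomorphism on $\ell$-adic cohomology when the ground field has characteristic
zero or $X$ is locally homogeneous. We give a short proof which needs neither
hypothesis, and so also settles their conjecture. Once its eigenvalues are
ordered, a matrix point has a canonical flag. We fix this flag and scale the
off-diagonal entries to zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Diagonalizing commuting matrices}
Let $X$ be a quasi-projective scheme over a field $k$. The scheme $C_n(X)$ of
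\emph{matrix points} classifies coherent sheaves of length $n$ on $X$ together
with a basis of their global sections. For $X=\Spec R$ its $k$-points are the
$k$-algebra homomorphisms $\rho\colon R\to\Mn(k)$, and a choice of $m$
generators of $R$ embeds it as a closed subscheme of $\Mn^m$. For $U\subset X$
open, the sheaves supported in $U$ form the open subscheme
$C_n(U)\subset C_n(X)$.

Commuting matrices need not be diagonalizable, and a diagonalization need not be
unique. The subject of this paper is that rational cohomology detects neither
failure.

\subsection{The Semi-simple Counterpart}
Let $\T_n\subset\GL_n$ be the diagonal torus and $\N_n$ the group of monomial
matrices. Following \cite{GHJW}, put
\[
  S_n(X)=(X^n\times\GL_n/\T_n)/S_n .
\]
When $k$ is algebraically closed, a point of $\GL_n/\N_n$ is an unordered
decomposition $k^n=\bigoplus_j L_j$ into lines, and a point of $S_n(X)$ is such
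a decomposition with a label $y_j\in X$ on each line. Letting a function $f$ act
on $L_j$ by the scalar $f(y_j)$ defines a $\GL_n$-equivariant morphism
\[
  \sigma\colon S_n(X)\to C_n(X).
\]

\subsection{Main Results}
Fix a prime $\ell$ invertible in $k$, and write $H^*(Y)$ for
$H^*_{\text{\'et}}(Y_{\bar k},\Q_\ell)$. We call $Y$ \emph{acyclic} if it has
the cohomology of a point.

\begin{theorem}\label{thm:main}
For every field $k$, every quasi-projective $k$-scheme $X$ and every $n\geq1$,
pullback along $\sigma$ is an isomorphism
\[
  H^i(C_n(X))\isoto H^i(S_n(X))\qquad\text{for all } i.
\]
\end{theorem}

This is \cite[Theorem 1.2]{GHJW} without its assumption that $k$ has
characteristic zero or that $X$ is locally homogeneous. The isomorphism is
Galois equivariant, so by the Hochschild--Serre spectral sequence the same
statement holds for continuous \'etale cohomology over $k$ itself. The case of a
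fat point is \cite[Conjecture 2.4]{GHJW}.

\begin{corollary}\label{cor:artin}
If $R$ is an Artinian local $k$-algebra with residue field $k$, then
$C_n(\Spec R)$ is acyclic.
\end{corollary}

\subsection{Context and Related Works}
The only earlier proof we know is that of Asvin G, Huang, Jiang and Wei
\cite{GHJW}. It compares the fibers of the two spaces over $\Sym^nX$, and has
two substantial inputs. The first is Corollary~\ref{cor:artin}, obtained there
from a grading on $R$ or, in characteristic zero, from Neeman's transcendental
retraction theorem \cite{Neeman}. The second is a base change theorem for the
non-proper map $C_n(X)\to\Sym^nX$, proved by approximating with Quot schemes
after Kinjo \cite{Kinjo}. The proof below uses neither input. It consists of
linear algebra, one explicit homotopy, and the formal properties of cohomology
listed in Lemma~\ref{lem:formal}, together with the acyclicity of $\GL_d/\N_d$.

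That acyclicity is the one geometric ingredient we share with \cite{GHJW}. It
also underlies Baird's theorem on commuting tuples in compact Lie groups
\cite{Baird}, which passes to complex reductive groups by Pettet--Souto
\cite{PS}; see \cite[Section 2]{GH} for a recent account.

Our other devices also have classical models. Stratifying by a canonical flag
and degenerating along a one-parameter subgroup is the method of Kempf,
Hesselink and Kirwan \cite{Kempf,Hesselink,Kirwan}. Here their optimal flag is
replaced by an explicit variant of the socle series, so no invariant theory is
needed. Ordering the eigenvalues and adjoining a flag comes from the
Grothendieck--Springer resolution, whose analogue for torsion sheaves on a
smooth curve is due to Laumon \cite{Laumon}. For such a curve, the cohomology of
the stack $[C_n(X)/\GL_n]$ is described in \cite{Heinloth}.

\subsection{Outline}
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and
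Corollary~\ref{cor:artin}. Section~\ref{sec:relative}, which is not needed for
them, deduces the sheaf-theoretic form of the theorem from the same argument.

\section{The proof}\label{sec:proof}
We may assume that $k$ is algebraically closed. All schemes are separated and of
finite type over $k$, and ``point'' means $k$-point. Since \'etale cohomology
ignores nilpotents, we replace every scheme constructed from $X$ by its
reduction.

\subsection{Cohomology of Pairs}
A \emph{pair} $(Y,Z)$ is a scheme $Y$ with a closed subset $Z$. Its cohomology
is $H^*(Y,Z)=H^*(Y,j_!\Q_\ell)$, where $j\colon Y\setminus Z\to Y$ is the
inclusion. We identify $Y$ with $(Y,\emptyset)$. A map of pairs is an
\emph{equivalence} if it induces an isomorphism on cohomology. The following
facts are standard.

\begin{lemma}\label{lem:formal}
Let $\varphi\colon(Y',Z')\to(Y,Z)$ be a map of pairs.
\begin{enumerate}[label=\textup{(\alph*)}]
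\item If $\varphi$ and $Z'\to Z$ are equivalences, so is $Y'\to Y$.
\item If $Y$ has a finite open cover such that $\varphi$ is an equivalence over
  each intersection of one or more of its members, then $\varphi$ is an
  equivalence.
\item $H^*(W\times Y,W\times Z)=H^*(W)\otimes H^*(Y,Z)$ for every scheme $W$. In
  particular, $\A^1$-homotopic maps of pairs agree on cohomology.
\item If $\varphi$ is proper, $Z'=\varphi^{-1}(Z)$, and
  $Y'\setminus Z'\to Y\setminus Z$ is bijective on points, then $\varphi$ is an
  equivalence.
\item If $\varphi$ is finite, and a finite group $\Gamma$ acts on $Y'$ over $Y$
  so that the points of each fiber form one orbit, then
  $H^*(Y)=H^*(Y')^\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the five lemma, and (b) is the Mayer--Vietoris spectral sequence.
Part (c) is the K\"unneth formula \cite[Th.\ finitude, 1.11]{SGA} and the
acyclicity of $\A^1$. In (d) and (e), proper base change shows that
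$j_!\Q_\ell\to R\varphi_*j'_!\Q_\ell$, respectively
$\Q_\ell\to(\varphi_*\Q_\ell)^\Gamma$, is an isomorphism on stalks.
\end{proof}

\begin{definition}
For a scheme $Y$ over $C_n(X)$, put $Y^\sigma=Y\times_{C_n(X)}S_n(X)$. A pair
$(Y,Z)$ over $C_n(X)$ is \emph{good} if $(Y^\sigma,Z^\sigma)\to(Y,Z)$ is an
equivalence.
\end{definition}

We must show that $C_n(X)$ is good. Any $n$ points of $X$ lie in an affine open
subset, so $C_n(X)$ is covered by finitely many $C_n(U)$ with $U$ affine. Open
sets of this form are closed under finite intersection, and
$C_n(U)^\sigma=S_n(U)$. By Lemma~\ref{lem:formal}(b), \emph{we may assume that
$X=\Spec R$}.

\subsection{The Canonical Flag}
We first order the eigenvalues. Consider the closed subset
\[
  \tC=\Bigl\{(\rho,x)\in C_n(X)\times X^n :
  \det(u-\rho(f))=\prod_{i=1}^n\bigl(u-f(x_i)\bigr)\text{ for all }f\in R\Bigr\},
\]
where $u$ is a variable. The group $\GL_n$ acts on $\rho$, and $S_n$ acts on
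$x$. Since $R$ contains a function separating any given finite set of points,
the condition says that $x_1,\dots,x_n$ is a list, in some order, of the
composition factors of the $R$-module $(k^n,\rho)$. So the fibers of
$\tC\to C_n(X)$ are the $S_n$-orbits. This map is finite, because each $f(x_i)$
is a root of the monic polynomial $\det(u-\rho(f))$. Its base change
$\tC^\sigma\to S_n(X)$ has the same two properties. By
Lemma~\ref{lem:formal}(e), \emph{it suffices to show that $\tC$ is good}.

By a \emph{flag} we mean a chain of subspaces
$0=F_0\subset F_1\subset\dots\subset F_n=k^n$, with repetitions allowed. Its
\emph{size} is $|F|=\sum_i\dim F_i$. The flags of size $r$ form a projective
scheme $\Fl_r$, a finite disjoint union of partial flag varieties. Say that $F$
is \emph{adapted} to $(\rho,x)\in\tC$ if
\begin{equation}\label{eq:adapted}
  \bigl(\rho(f)-f(x_i)\bigr)F_i\subset F_{i-1}
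  \qquad\text{for all } f\in R \text{ and } 1\leq i\leq n.
\end{equation}
This is a closed condition on $(\rho,x,F)$. In terms of the maximal ideal $\m_i$
of $x_i$, it reads $\m_iF_i\subset F_{i-1}$.

\begin{lemma}\label{lem:flag}
For $(\rho,x)\in\tC$, the subspaces
\[
  K_i=\{v\in k^n:\m_1\m_2\cdots\m_i\,v=0\}
\]
form an adapted flag $K$, and $F_i\subset K_i$ for every adapted flag $F$.
\end{lemma}

\begin{proof}
The composition factors of $k^n$ are the $R/\m_i$, so $\m_1\cdots\m_n$ kills
$k^n$ and $K_n=k^n$. Clearly $K_0=0$, $K_{i-1}\subset K_i$ and
$\m_iK_i\subset K_{i-1}$. If $F$ is adapted, then
$\m_1\cdots\m_iF_i\subset F_0=0$.
\end{proof}

We call $K$ the \emph{canonical flag} of $(\rho,x)$. Let $Z_r\subset\tC$ be the
locus where $|K|\geq r$. By the lemma, this is the locus admitting an adapted
flag of size at least $r$, so it is closed because flag varieties are
projective. For a flag $F$, define closed subsets
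\[
  A_F=\{(\rho,x)\in\tC : F\text{ is adapted to }(\rho,x)\},
  \qquad B_F=A_F\cap Z_{|F|+1}.
\]
Then $A_F\setminus B_F$ is the locus where the canonical flag equals $F$.

\begin{proposition}\label{prop:reduction}
If $(A_F,B_F)$ is good for every flag $F$, then $\tC$ is good.
\end{proposition}

\begin{proof}
We have $Z_0=\tC$, and $Z_r$ is empty for $r>n^2$. By Lemma~\ref{lem:formal}(a)
and descending induction, it is enough to show that each $(Z_r,Z_{r+1})$ is
good. Let
\[
  \cA=\{(z,F)\in Z_r\times\Fl_r : F\text{ is adapted to }z\},
\]
and let $\cB\subset\cA$ be the preimage of $Z_{r+1}$. The projection
$\cA\to Z_r$ is proper. It is bijective over $Z_r\setminus Z_{r+1}$, where the
only adapted flag of size $r$ is the canonical one. Both properties survive base
change along $\sigma$. By Lemma~\ref{lem:formal}(d), the horizontal arrows in
\[
\begin{tikzcd}
  (\cA^\sigma,\cB^\sigma)\ar[r]\ar[d] & (Z_r^\sigma,Z_{r+1}^\sigma)\ar[d]\\
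  (\cA,\cB)\ar[r] & (Z_r,Z_{r+1})
\end{tikzcd}
\]
are equivalences. So we need only show that $(\cA,\cB)$ is good.

Now project to $\Fl_r$. Each $F\in\Fl_r$ has an open neighborhood on which there
is a morphism $g$ to $\GL_n$ with $g(F')F=F'$ for all $F'$. Over any open subset
$W$ of this neighborhood, translation by $g$ identifies the left vertical arrow
with
\[
  W\times(A_F^\sigma,B_F^\sigma)\to W\times(A_F,B_F).
\]
This is an equivalence by the hypothesis and Lemma~\ref{lem:formal}(c). We
conclude by Lemma~\ref{lem:formal}(b).
\end{proof}

\subsection{Contracting to the Diagonal}
Fix a flag $F$ and write $(A,B)=(A_F,B_F)$. The stabilizer $P\subset\GL_n$ of
$F$ preserves $A$ and $B$. After translating by an element of $\GL_n$, we may
assume that
\[
  F_i=\operatorname{span}(e_j : a_j\leq i)
\]
for some $a_1,\dots,a_n\in\{1,\dots,n\}$, where $e_1,\dots,e_n$ is the standard
basis. For $x\in X^n$ define a diagonal matrix point by
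\[
  \rho_x(f)=\diag\bigl(f(x_{a_1}),\dots,f(x_{a_n})\bigr).
\]
Condition \eqref{eq:adapted} then says that
\begin{equation}\label{eq:triangular}
  \text{the $(j,j')$ entry of $\rho(f)-\rho_x(f)$ vanishes unless $a_j<a_{j'}$.}
\end{equation}
Let $D\subset X^n$ be the closed set of those $x$ with $(\rho_x,x)\in\tC$.
Define $\iota\colon D\to A$ by $\iota(x)=(\rho_x,x)$, and put
$E=\iota^{-1}(B)$.

\begin{example}
Let $X=\A^1$, $n=2$ and $F_1=ke_1$. Then $A$ is the space of upper triangular
matrices, $D$ is the space of diagonal matrices, and $B$ and $E$ both consist of
the scalar matrices.
\end{example}

\begin{lemma}\label{lem:contract}
Every $(\rho,x)\in A$ has $x\in D$, and $\iota\colon(D,E)\to(A,B)$ is an
equivalence.
\end{lemma}

\begin{proof}
For $t\neq0$, let $h_t\colon(A,B)\to(A,B)$ be conjugation by
$\diag(t^{-a_1},\dots,t^{-a_n})\in P$. It multiplies the $(j,j')$ entry of
$\rho(f)$ by $t^{a_{j'}-a_j}$. By \eqref{eq:triangular}, $h_t(\rho,x)$ is
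polynomial in $t$, with value $(\rho_x,x)$ at $t=0$. As $A$ and $B$ are closed,
we obtain a homotopy of pairs $\A^1\times(A,B)\to(A,B)$. In particular
$q(\rho,x)=x$ defines a map of pairs $q\colon(A,B)\to(D,E)$. We have
$q\iota=\mathrm{id}$, and $\iota q=h_0$ is homotopic to $h_1=\mathrm{id}$. Apply
Lemma~\ref{lem:formal}(c).
\end{proof}

\subsection{The Semi-simple Side}
Let $Q=P/(P\cap\N_n)$. It injects into $\GL_n/\N_n$, and its points are the
unordered decompositions of $k^n$ into lines such that each $F_i$ is a sum of
some of the lines.

\begin{lemma}\label{lem:Q}
The variety $Q$ is acyclic, and $Q\to\GL_n/\N_n$ is proper.
\end{lemma}

\begin{proof}
Put $d_i=\dim F_i/F_{i-1}$. The group $P$ is the semidirect product of its
unipotent radical and $\prod_i\GL_{d_i}$, and $P\cap\N_n=\prod_i\N_{d_i}$. Hence
$Q$ is the product of an affine space and the varieties $\GL_{d_i}/\N_{d_i}$.
Now $\GL_d/\T_d$ is an affine space bundle over the complete flag variety. The
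projective bundle formula therefore gives Borel's presentation \cite{Borel}
\[
  H^*(\GL_d/\T_d)=\Q_\ell[c_1,\dots,c_d]\big/
  (\text{symmetric polynomials without constant term}),
\]
where $S_d$ permutes the Chern classes $c_j$ of the $d$ lines. By averaging,
every invariant class lifts to a symmetric polynomial, and so is constant. Thus
$\GL_d/\N_d$ is acyclic by Lemma~\ref{lem:formal}(e), and $Q$ is acyclic by
Lemma~\ref{lem:formal}(c).

The subvariety $P/\T_n\subset\GL_n/\T_n$ is closed, hence finite over
$\GL_n/\N_n$. Since it surjects onto $Q$, the map $Q\to\GL_n/\N_n$ is proper.
\end{proof}

\begin{proposition}\label{prop:good}
The pair $(A,B)$ is good.
\end{proposition}

\begin{proof}
For $x\in D$ and $p\in P$, give the line $k\,pe_j$ the label $x_{a_j}$. Together
with $x$, this defines a point of $A^\sigma$ lying over $p\cdot\iota(x)\in A$.
The point does not change when $p$ is multiplied on the right by an element of
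$P\cap\N_n$, since such an element permutes the coordinate lines preserving the
numbers $a_j$. We obtain a morphism
\[
  \tau\colon D\times Q\to A^\sigma,
\]
for which we check the hypotheses of Lemma~\ref{lem:formal}(d).

Since $B$ is $P$-stable, $\tau^{-1}(B^\sigma)=E\times Q$. Next, compose $\tau$
with the map $A^\sigma\to X^n\times\GL_n/\N_n$ that remembers $x$ and the
unlabeled lines. The result is the product of $D\subset X^n$ and
$Q\to\GL_n/\N_n$, which is proper and injective. Hence so is $\tau$.

Finally, take a point of $A^\sigma\setminus B^\sigma$, given by $x$ and lines
$L_j$ with labels $y_j$. We have $x\in D$ by Lemma~\ref{lem:contract}. The ideal
$\m_1\cdots\m_i$ kills $L_j$ exactly when $y_j\in\{x_1,\dots,x_i\}$. As the
canonical flag is $F$, this gives
\[
  F_i=\bigoplus_{j\,:\,y_j\in\{x_1,\dots,x_i\}}L_j .
\]
So the decomposition belongs to $Q$, and each of its lines that lies in $F_i$
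but not in $F_{i-1}$ has label $x_i$. That is, the point is in the image of
$\tau$.

Thus $\tau$ is an equivalence of pairs. Using the base point of $Q$, factor
$\iota$ as
\[
  (D,E)\longrightarrow(D\times Q,E\times Q)
  \xrightarrow{\ \tau\ }(A^\sigma,B^\sigma)\longrightarrow(A,B).
\]
The first arrow is an equivalence because $Q$ is acyclic, and the composite is
one by Lemma~\ref{lem:contract}. Therefore the last arrow is an equivalence.
\end{proof}

Propositions~\ref{prop:reduction} and~\ref{prop:good} show that $\tC$ is good,
which proves Theorem~\ref{thm:main}. If $X$ has a single point, the reduction of
$S_n(X)$ is $\GL_n/\N_n$. We have seen that this is acyclic, so
Corollary~\ref{cor:artin} follows.

\begin{remark}
The only integers inverted in the coefficients are divisors of $n!$. The proof
therefore also works with coefficients in $\mathbb{F}_\ell$ when $\ell>n$.
\end{remark}

\section{A relative variant over the symmetric product}\label{sec:relative}
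Let $p_1\colon S_n(X)\to\Sym^nX$ and $p_2\colon C_n(X)\to\Sym^nX$ be the support
maps, so that $p_1=p_2\sigma$. The second assertion below is
\cite[Theorem 2.1]{GHJW}, again with no condition on $X$ or the characteristic.

\begin{theorem}
The base change of $\sigma$ along any separated morphism of finite type
$W\to\Sym^nX$ is an equivalence. Moreover,
$\sigma^*\colon Rp_{2*}\Q_\ell\to Rp_{1*}\Q_\ell$ is an isomorphism in
$D^b_c(\Sym^nX)$.
\end{theorem}

\begin{proof}
Both assertions can be checked over $\bar k$. The pairs compared in
Section~\ref{sec:proof} all lie over $\Sym^nX$. The maps between them, the group
actions and the homotopy $h_t$ all preserve the cycle $\sum_i[x_i]$. Open covers
and product decompositions are stable under base change, as are the hypotheses
of Lemma~\ref{lem:formal}(d) and (e). So the proof applies unchanged after
pulling each pair back to $W$, leaving the auxiliary varieties $\Fl_r$, $Q$ and
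$\A^1$ as they are. This gives the first assertion.

Let $\mathcal{K}\in D^b_c(\Sym^nX)$ be the cone of $\sigma^*$, and let $i_z$ be
the inclusion of a closed point $z$. By the first assertion, $\mathcal{K}$ has
no cohomology on $\Sym^nX$ and none on the complement of $z$. Hence
$i_z^!\mathcal{K}=0$. The Verdier dual of $\mathcal{K}$ thus has zero stalk at
every closed point, so $\mathcal{K}=0$.
\end{proof}

\end{document}
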